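\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\allowdisplaybreaks[4]

\title{\bf\Large The fractional version of the Aharoni--Zerbib conjecture in every codimension}
\author{Claude}
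\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k>t\ge1$ and $d=k-t$. For a $k$-uniform hypergraph, let $\nu$ be the largest number of edges pairwise sharing fewer than $t$ vertices, let $\tau$ be the least number of $t$-sets such that every edge contains one of them, and let $\tau^*$ be the fractional relaxation of $\tau$. Generalizing Tuza's conjecture, Aharoni and Zerbib conjectured that $\tau/\nu$ is largest when $\nu=1$. We settle the fractional version for every $d\ge2$ and all large $k$ by proving the sharp inequality
$\tau^*\le\binom{k+d}{d}\binom{2d}{d}^{-1}\nu$.
We show that the threshold for $k$ is doubly exponential in $d$. We also find the exact maxima of $\tau$ and $\tau^*$ over all $t$-intersecting $k$-graphs when $k\ge40d^2$. The proof combines the two-set compression of Lu, Lu, Wang and Wu with a random rounding of fractional matchings.
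\end{abstract}

\section{Introduction}

The comparison of packings with coverings is a recurring theme of extremal combinatorics. A maximal packing gives a covering that is larger by a trivial factor, and one asks how much of this factor is really needed. A famous instance is Tuza's conjecture \cite{Tuza}, that the triangles of a graph can be met by at most twice as many edges as there are triangles in a largest edge-disjoint family. Here we study its extension to uniform hypergraphs.

Let $k>t\ge1$, and call $d=k-t$ the \emph{codimension}. Let $\HH$ be a finite nonempty $k$-uniform hypergraph, or $k$-\emph{graph}. A $t$-\emph{matching} is a set of edges pairwise sharing fewer than $t$ vertices, and $\nu(\HH)$ is its largest size. Thus $\nu(\HH)=1$ exactly when $\HH$ is $t$-\emph{intersecting}. A $t$-\emph{cover} is a family of $t$-sets such that every edge contains one of them, and $\tau(\HH)$ is its least size.

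A \emph{fractional $t$-cover} gives nonnegative weights to $t$-sets so that the $t$-subsets of each edge have total weight at least $1$. A \emph{fractional $t$-matching} gives nonnegative weights to edges so that the edges through each $t$-set have total weight at most $1$. By duality, the least weight of the former equals the largest weight of the latter, and we denote it by $\tau^*(\HH)$. Clearly $\nu\le\tau^*\le\tau\le\binom kt\nu$.

Following Aharoni and Zerbib \cite{AZ}, define, over all $k$-graphs $\HH$,
\[
h(k,t)=\sup\frac{\tau(\HH)}{\nu(\HH)},\qquad g(k,t)=\max\{\tau(\HH):\nu(\HH)=1\},
\]
and define $h^*(k,t)$ and $g^*(k,t)$ in the same way with $\tau^*$ in place of $\tau$. Put
\[
R=\binom{2d}{d},\qquad W=\binom{k+d}{t}\Big/\binom kt=\binom{k+d}{d}\Big/\binom{2d}{d}.
\]
Let $C(n,s,r)$ be the \emph{covering number}, that is, the least number of $s$-subsets of an $n$-set such that each $r$-subset lies in one of them. The basic example is the complete $k$-graph on $k+d$ vertices, which is $t$-intersecting. Taking complements shows that its $t$-cover number is $C(k+d,2d,d)$, and constant weights show that its fractional $t$-cover number is $W$. Hence
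\begin{equation}\label{eq:lower}
g(k,k-d)\ge C(k+d,2d,d),\qquad h^*(k,k-d)\ge g^*(k,k-d)\ge W.
\end{equation}

Aharoni and Zerbib proved that $g(k,k-1)=\lceil (k+1)/2\rceil$. Consequently, the case $(k,t)=(3,2)$ of their general conjecture implies Tuza's.

\begin{conjecture}[Aharoni and Zerbib \cite{AZ}]\label{conj}
For all $k$ and $t$, we have $h(k,t)=g(k,t)$.
\end{conjecture}

The conjecture implies $h^*(k,t)\le g(k,t)$, and the sharp form of this fractional statement is $h^*(k,t)=g^*(k,t)$. Much of the work so far concerns $d=1$. Krivelevich \cite{Kriv} proved the fractional versions of Tuza's conjecture. Aharoni and Zerbib \cite{AZ} showed that $h^*(k,k-1)\le k-1$ for $k\ge3$, and Basit, McGinnis, Simmons, Sinnwell and Zerbib \cite{BMSSZ} lowered this to $3k/4$. Very recently Wang \cite{Wang} obtained a tight fractional bound for $d=1$. For the ratio $\tau/\tau^*$, see Guruswami and Sandeep \cite{GS}.

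For $d\ge2$, even $g$ and $g^*$ have resisted exact determination, apart from small cases such as $g(4,2)=4$ \cite{AZ}. For fixed $d$, the best bounds that we know of are the following.

\begin{theorem}[Parker \cite{Parker}]
For $k\ge3$,
\[
g(k,k-2)\le\left\lceil\frac{k^2}{4}\right\rceil,\qquad g^*(k,k-2)\le\frac16\binom{k-2}{2}+2k-3.
\]
Moreover, $g(k,t)\le\binom kt-t$ whenever $k\ge6$ and $k/2\le t\le k-2$.
\end{theorem}

Parker also derived upper bounds on $h^*$ from those on $g^*$. These works leave the following problem open.

\begin{problem}\label{prob}
For $d\ge2$, determine $g(k,k-d)$, $g^*(k,k-d)$ and $h^*(k,k-d)$. In particular, is $h^*(k,k-d)=g^*(k,k-d)$?
\end{problem}

We solve Problem \ref{prob} for every $d\ge 2$ and all large $k$, and we show how large $k$ has to be.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $k\ge40d^2$ and $R=\binom{2d}{d}$.
\begin{enumerate}[(1).]
\item We have
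\[
g(k,k-d)=C(k+d,2d,d),\qquad g^*(k,k-d)=\binom{k+d}{d}\Big/\binom{2d}{d}.
\]
If a $(k-d)$-intersecting $k$-graph attains either value, then all its edges lie in one set of size $k+d$.
\item If $k\ge R^{50R}$, then
\[
h^*(k,k-d)=g^*(k,k-d)=\binom{k+d}{d}\Big/\binom{2d}{d}.
\]
\item If $k\le e^{R/(100d)}$, then $h^*(k,k-d)>g^*(k,k-d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range in (3) is nonempty for $d\ge8$. So if $k_0(d)$ is the least integer such that $h^*(k,k-d)=g^*(k,k-d)$ for all $k\ge k_0(d)$, then
\[
\ln\ln k_0(d)=d\ln4+O(\ln d).
\]
The exact value of $k_0(d)$ remains open. As $h\ge h^*$, and as the greedy bound gives $C(k+d,2d,d)\le(1+\ln R)W$, the example behind (3) also shows that Conjecture \ref{conj} needs some restriction on the parameters. We do not determine $h$, and we make no claim on Tuza's conjecture itself.
\end{remark}

Our starting point is an idea of Lu, Lu, Wang and Wu \cite{LLWW}, who used it to prove a conjecture of Frankl \cite{FranklCritical} on the size of critically $t$-intersecting hypergraphs. They locate every member of a family relative to two distant sets. The choices inside these two sets cost only an exponential factor, while the part outside is small and can be counted by F\"uredi's pseudo-sunflower theorem. We extend this compression to systems of Hamming balls and obtain (1). For (2), weighted forms of the two-set argument and of Frankl's fixed-edge decomposition show that the neighbourhood of an edge is almost a disjoint union of cliques, which allows us to round a fractional matching without loss.

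Section \ref{sec2} collects the results that we quote, together with two facts on covering numbers. Section \ref{sec3} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec2}

Each of the three subsections below supplies one tool.

\subsection{Pseudo-sunflowers}

\begin{definition}
Distinct sets $Z_1,\dots,Z_s$ form a pseudo-sunflower of size $s$ with center $M$ if $M\subsetneq Z_1$ and no two of the sets $Z_i\setminus M$ meet.
\end{definition}

\begin{theorem}[F\"uredi \cite{Furedi}, see also Frankl \cite{FranklPseudo}]\label{thm:furedi}
For $s\ge1$, a family of $\ell$-sets without a pseudo-sunflower of size $s+1$ has at most $s^\ell$ members.
\end{theorem}

\subsection{Covering numbers}

Write $C^*(n,s,r)=\binom nr/\binom sr$, so that $W=C^*(k+d,2d,d)$. The first inequality below is due to Sch\"onheim \cite{Sch}.

\begin{lemma}\label{lem:cov}
Let $\gamma$ be either $C$ or $C^*$. Then
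\begin{enumerate}[(1).]
\item $\gamma(n-1,s-1,r-1)\le\frac sn\,\gamma(n,s,r)$ for $n\ge s\ge r\ge1$;
\item $\gamma(n-1,s-1,r)\le(r+1)\,\gamma(n,s,r)$ for $n\ge s>r\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $C^*$, the ratios of the two values of $\gamma$ are $s/n$ and $\frac{s(n-r)}{n(s-r)}\le r+1$.

For $C$, take an optimal covering. Some point lies in at most $\frac snC(n,s,r)$ blocks, and deleting it from these blocks gives (1). For (2), fix a point $v$ and delete it from the blocks containing it. In each other block choose $r+1$ points, and replace the block by the $r+1$ sets obtained by deleting one chosen point. Every $r$-subset of the block misses a chosen point, so it stays covered.
\end{proof}

\begin{lemma}\label{lem:ballcover}
Let $|Y|=n\ge t+j$, and suppose that $|Y\setminus F|\le j$ for every edge $F$ of $\F$. Then $\tau(\F)\le C(n,n-t,j)$ and $\tau^*(\F)\le C^*(n,n-t,j)$.
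\end{lemma}
\begin{proof}
Cover the $j$-subsets of $Y$ by blocks of size $n-t$. The complements of the blocks in $Y$ form a $t$-cover. For $\tau^*$, give each $t$-subset of $Y$ the weight $1/\binom{n-j}{t}$. The total is $\binom nt/\binom{n-j}{t}=\binom nj/\binom{n-t}{j}$.
\end{proof}

\subsection{Counting independent sets}

For part (3) of the main theorem we use the Kleitman--Winston method \cite{KW}, in the form given in \cite{Samotij}.

\begin{theorem}[\cite{KW,Samotij}]\label{thm:kw}
Let $\Gamma$ be a graph on $v$ vertices. Let $q,u$ be positive integers and $\beta\in[0,1]$, with $u\ge e^{-\beta q}v$. If every set $U$ of at least $u$ vertices spans at least $\beta\binom{|U|}{2}$ edges, then for each $m\ge q$ the graph has at most $\binom vq\binom{u}{m-q}$ independent sets of size $m$.
\end{theorem}

\section{Proof of the main theorem}\label{sec3}

The proof has four steps. Throughout, $d\ge2$, $k\ge40d^2$ and $t=k-d$. In particular $R\ge6$.

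\medskip
\textbf{Firstly, we compress a $t$-intersecting hypergraph to a few balls.}
\medskip

Let $\F$ be a $t$-intersecting $k$-graph on a vertex set $V$. A \emph{ball} is a pair $(Y,\rho)$, where $Y\subseteq V$, $\rho\in\{0,\dots,d\}$ and $|Y|\equiv t+\rho\pmod2$. It \emph{captures} an edge $F$ if
\[
|F\sd Y|\le d-\rho.
\]
Two balls $(Y,\rho)$ and $(Y',\rho')$ are \emph{compatible} if $|Y\sd Y'|\le\rho+\rho'$. A \emph{kernel} is a set of pairwise compatible balls that together capture all edges. For example, $\{(F,d):F\in\F\}$ is a kernel.

Fix a kernel $\mathcal S$ for which $\sum_{(Y,\rho)\in\mathcal S}(\rho+1)$ is least, and put
\[
\Y_\rho=\{Y:(Y,\rho)\in\mathcal S\}.
\]
By minimality, each ball of $\mathcal S$ captures some edge. Shrinking a member to the center of a sunflower is a classical step, see for instance \cite{AZ,KZ}. The advantage of balls is that their centers may gain vertices as well as lose them.

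\begin{lemma}\label{lem:nosun}
For all $\rho$, $z$ and $X\subseteq V$, the family
$\{Y\sd X: Y\in\Y_\rho,\ |Y\sd X|=z\}$
has no pseudo-sunflower of size $2d+2$.
\end{lemma}
\begin{proof}
Suppose that the sets $Z_i=Y_i\sd X$, $1\le i\le2d+2$, form one, with center $M\subsetneq Z_1$. Put $G=X\sd M$ and $b=z-|M|\ge1$. Then $|G\sd Y_1|=b$. We claim that
\begin{equation}\label{eq:shrink}
|G\sd Y'|\le\rho-b+\rho'\qquad\text{for every }(Y',\rho')\in\mathcal S.
\end{equation}
Let $D=G\sd Y'$. The two sides of \eqref{eq:shrink} have the same parity, so if it fails, then $|D|=\rho-b+\rho'+2u$ for some integer $u\ge1$. We have $Y_i\sd Y'=D\sd(Z_i\sd M)$ and $|Z_i\setminus M|-|M\setminus Z_i|=b$. Therefore
\begin{align*}
\rho+\rho'\ge|Y_i\sd Y'|&\ge|D\sd(Z_i\setminus M)|-|M\setminus Z_i|\\
&=|D|+b-2|D\cap(Z_i\setminus M)|.
\end{align*}
Thus each of the pairwise disjoint sets $Z_i\setminus M$ contains at least $u$ points of $D$. This gives $(2d+2)u\le|D|\le2d-1+2u$, which is impossible. The claim follows.

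Taking $(Y',\rho')=(Y_1,\rho)$ in \eqref{eq:shrink} gives $b\le\rho$. So $(G,\rho-b)$ is a ball, and it is compatible with all balls of $\mathcal S$. By the triangle inequality it captures every edge that $(Y_1,\rho)$ captures. Replacing $(Y_1,\rho)$ by $(G,\rho-b)$ contradicts the choice of $\mathcal S$.
\end{proof}

The next lemma is our version of the compression in \cite[Lemma 3.1 and Corollary 3.2]{LLWW}.

\begin{lemma}\label{lem:count}
For every $\rho$, we have $|\Y_\rho|\le(8d+4)^\rho$.
\end{lemma}
\begin{proof}
We may assume that $|\Y_\rho|\ge2$. The sizes of all sets in $\Y_\rho$ have the same parity. Choose $X,X'\in\Y_\rho$ with $|X\sd X'|=2s$ as large as possible. Then $1\le s\le\rho$. For $Y\in\Y_\rho$ write $Y\sd X=A\cup Z$, where $A\subseteq X\sd X'$ and $Z$ is disjoint from $X\sd X'$. Since
\[
2s+2|Z|=|Y\sd X|+|Y\sd X'|\le4s,
\]
we have $|Z|\le s$.

Fix $z=|Z|$. As $|A|\equiv z\pmod2$, there are at most $2^{2s-1}$ choices for $A$. For fixed $A$, a pseudo-sunflower among the sets $Z$ with center $M$ gives one among the sets $A\cup Z$ with center $A\cup M$. By Lemma \ref{lem:nosun} and Theorem \ref{thm:furedi}, there are at most $(2d+1)^z$ choices for $Z$. Hence
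\[
|\Y_\rho|\le2^{2s-1}\sum_{z=0}^s(2d+1)^z\le4^s(2d+1)^s\le(8d+4)^\rho.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
Let $\F'$ be the set of edges captured by $(Y,\rho)\in\mathcal S$. Then
\[
\tau(\F')\le\left(\frac{2d}{k+d}\right)^{\rho}C(k+d,2d,d),\qquad
\tau^*(\F')\le\left(\frac{2d}{k+d}\right)^{\rho}W.
\]
If $\rho=0$, both inequalities are strict unless $|Y|=k+d$ and all edges of $\F'$ lie in $Y$.
\end{lemma}
\begin{proof}
Write $|Y|=t+\rho+2j$ with $j$ an integer. For $F\in\F'$ we have $|F\sd Y|=2|Y\setminus F|+k-|Y|\le d-\rho$, that is, $|Y\setminus F|\le j$. As $\F'\neq\emptyset$ and $|Y\setminus F|\ge|Y|-k$, it follows that $0\le j\le d-\rho$.

Let $\gamma$ be $C$ or $C^*$, and put $c_i=\gamma(t+\rho+2i,\rho+2i,i)$. By Lemma \ref{lem:ballcover}, it suffices to bound $c_j$. For $0\le i<d-\rho$, the two parts of Lemma \ref{lem:cov} give
\[
c_i\le(i+1)\,\frac{\rho+2i+2}{t+\rho+2i+2}\,c_{i+1}\le\frac{2d^2}{t}\,c_{i+1}<c_{i+1}.
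\]
Applying Lemma \ref{lem:cov}(1) a further $\rho$ times, we get
\[
c_j\le c_{d-\rho}=\gamma(k+d-\rho,2d-\rho,d-\rho)\le\left(\frac{2d}{k+d}\right)^\rho\gamma(k+d,2d,d).
\]
If $\rho=0$, equality forces $j=d$. Then $|Y|=k+d$, and $|F\sd Y|\le d$ means that $F\subseteq Y$.
\end{proof}

\begin{corollary}\label{cor:g}
If the edges of $\F$ do not all lie in one set of size $k+d$, then $\tau(\F)<C(k+d,2d,d)$ and $\tau^*(\F)<W$.
\end{corollary}
\begin{proof}
Suppose first that $\mathcal S$ contains a ball $(Y,0)$. Each edge $F$ is captured by some $(Y',\rho')\in\mathcal S$, so $|F\sd Y|\le(d-\rho')+\rho'=d$. Thus $(Y,0)$ captures all of $\F$, and Lemma \ref{lem:cost} applies.

Otherwise all balls of $\mathcal S$ have $\rho\ge1$. Since $d\ge2$ and $k\ge40d^2$,
\[
\lambda:=(8d+4)\frac{2d}{k+d}<\frac12.
\]
By Lemmas \ref{lem:count} and \ref{lem:cost}, both $\tau(\F)/C(k+d,2d,d)$ and $\tau^*(\F)/W$ are at most $\sum_{\rho\ge1}\lambda^\rho<1$.
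\end{proof}

\medskip
\textbf{Secondly, we describe a fractional matching near a fixed edge.}
\medskip

Let $\HH$ be any $k$-graph, and let $w$ be a fractional $t$-matching that is positive on all edges. Put
\[
x_F=\frac{w(F)}{W},\qquad x(\A)=\sum_{F\in\A}x_F,\qquad\delta=\frac{R^3}{k}.
\]
We call $x(\A)$ the \emph{weight} of $\A$. Two distinct edges are \emph{adjacent} if they share at least $t$ vertices, and $N(E)$ is the set of edges adjacent to $E$. For a set $Y$ of vertices, let $\HH[Y]$ be the set of edges inside $Y$, and put $a_Y=x(\HH[Y])$. Counting $t$-subsets gives $\binom ktWa_Y\le\binom{|Y|}{t}$, so
\begin{equation}\label{eq:load}
a_Y\le1\ \text{ if }|Y|=k+d,\qquad a_Y\le\frac{2d}{k+d}\ \text{ if }|Y|<k+d.
\end{equation}

For a fixed edge $E$, Frankl \cite{FranklCritical} groups the other edges $F$ according to $E\setminus F$. We group them according to $F\setminus E$. The set $N(E)$ is partitioned into
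\[
N_0(E)=\{F\in N(E):|F\setminus E|<d\}\quad\text{and}\quad N_Q(E)=\{F\in\HH:F\setminus E=Q\},
\]
where $Q$ runs over the $d$-sets disjoint from $E$. Since $N_Q(E)\subseteq\HH[E\cup Q]$, the edges of $N_Q(E)$ are pairwise adjacent.

\begin{lemma}\label{lem:local}
For every edge $E$ and every set $Y$ of $k+d$ vertices, the following hold.
\begin{enumerate}[(1).]
\item $x(N(E))\le R$ and $x_E+x(N_0(E))\le\delta$.
\item If $F\ne E$ is not adjacent to $E$, then $x(N(E)\cap N(F))\le\delta$.
\item If $F\in N_Q(E)$, then $x\big((N(E)\cap N(F))\setminus N_Q(E)\big)\le\delta$.
\item If $E\not\subseteq Y$, then $x(N(E)\cap\HH[Y])\le\delta$.
\item $\sum_{F\in\HH[Y]}x_F\,x(N(F)\setminus\HH[Y])\le R(1-a_Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The edges through a given $t$-set have weight at most $1/W$, and $\binom kt/W\le R$. This proves $x(N(E))\le R$. Each edge of $N_0(E)\cup\{E\}$ contains at least $t+1$ of the $t$-subsets of $E$, so these edges have weight at most $R/(t+1)\le2R/k$.

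Next, let $A\subseteq E$ with $|A|\le d+1$. At most $|A|\frac dk\binom kt$ of the $t$-subsets of $E$ miss a point of $A$. Consequently
\begin{equation}\label{eq:miss}
x_E+x\big(N_0(E)\cup\{G\in N(E):A\not\subseteq G\}\big)\le\frac{2+d(d+1)}{k}R\le\delta.
\end{equation}
This completes (1). For (2), apply \eqref{eq:miss} to a $(d+1)$-set $A\subseteq E\setminus F$, which no neighbour of $F$ can contain. For (3), apply it to $A=E\setminus F$. Indeed, if $G\in N_{Q'}(E)$ with $Q'\ne Q$ and $A\subseteq G$, then $G\setminus F$ contains $A\cup(Q'\setminus Q)$, so $G$ is not adjacent to $F$.

For (4), choose a $(d+1)$-set $A\subseteq Y\setminus E$. A neighbour of $E$ inside $Y$ lies in $Y\setminus\{v\}$ for some $v\in A$. By \eqref{eq:load}, these neighbours have weight at most $2d(d+1)/(k+d)\le\delta$.

For (5), given $T\in\binom Yt$, let $\ell_T$ be the sum of $w(F)$ over the edges with $T\subseteq F\subseteq Y$. The remaining edges through $T$ have total $w$-value at most $1-\ell_T$. Hence $W^2$ times the sum in (5) is at most
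\[
\sum_T\ell_T(1-\ell_T)\le\sum_T(1-\ell_T)=\binom{k+d}{t}-\binom ktWa_Y=\binom ktW(1-a_Y).\qedhere
\]
\end{proof}

\medskip
\textbf{Thirdly, we round the fractional matching.}
\medskip

We keep the notation of the second step and assume that $k\ge R^{50R}$. Put
\[
\eta=R^{-5},\qquad B=R^{13R}.
\]
Then $B^3\delta\le R^{3-11R}\le R^{-60}$, and in particular
\begin{equation}\label{eq:const}
e^{2B\delta}\le1+\frac\eta8,\qquad\frac{1024B^3R^2\delta}{\eta^2}\le\frac\eta4.
\end{equation}
A set $Y$ of $k+d$ vertices is \emph{heavy} if $a_Y>1-\eta$. An edge is \emph{light} if it lies in no heavy set. Let $\mathcal L$ be the set of light edges.

The next lemma is close in spirit to Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem \cite{Kahn}. Sequential reweighting of the kind used in its proof appears in the work of Blikstad, Svensson, Vintan and Wajc \cite{BSVW} and of Martinsson \cite{Mart}, and the change of measure follows the latter.

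\begin{lemma}\label{lem:light}
There is a random $t$-matching $\M_1\subseteq\mathcal L$ such that, for all distinct $E,F\in\mathcal L$,
\[
x_E\le\Pp(E\in\M_1)\le2x_E,\qquad\Pp(E,F\in\M_1)\le4x_Ex_F.
\]
\end{lemma}
\begin{proof}
All edges in this proof are light. Order them linearly and put $y=(1+\eta/2)x$. For each edge $F$ in turn, define
\[
p_F=y_F\prod_{G\in N(F),\,G<F}\zeta_G,\qquad
\pi_F=\begin{cases}p_F&\text{if }p_F\le Bx_F,\\0&\text{otherwise.}\end{cases}
\]
Given the past, let $\xi_F=1$ with probability $\pi_F$ and $\xi_F=0$ otherwise, and set
\[
\zeta_F=\frac{1-\xi_F}{1-\pi_F}.
\]
This makes sense because $\pi_F\le B\delta\le1/2$. The set $\M_1=\{F:\xi_F=1\}$ is a $t$-matching, since $p_F=0$ once a neighbour of $F$ has been chosen. Given the past, $\zeta_F$ has mean $1$ and variance $\pi_F/(1-\pi_F)\le2Bx_F$. Moreover, for every $\A\subseteq\mathcal L$ we always have
\begin{equation}\label{eq:inflate}
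\prod_{G\in\A}(1-\pi_G)^{-1}\le e^{2Bx(\A)}.
\end{equation}

We begin with the upper bounds. First, $\Pp(E\in\M_1)\le\Ex p_E=y_E\le2x_E$. Now let $E<F$. We may assume that they are not adjacent. In $\Ex[\xi_Ep_F]$, integrate out the factors $\zeta_G$ with $G>E$, and then replace $\xi_E$ by $\pi_E\le p_E$. This gives
\[
\Pp(E,F\in\M_1)\le y_Ey_F\,\Ex\Bigg[\prod_{G\in N(E),\,G<E}\zeta_G\prod_{G\in N(F),\,G<E}\zeta_G\Bigg].
\]
A common neighbour $G$ contributes $\zeta_G^2=\zeta_G/(1-\pi_G)$, and any product of distinct factors $\zeta_G$ has mean $1$. By \eqref{eq:inflate} and Lemma \ref{lem:local}(2), the right side is at most $y_Ey_Fe^{2B\delta}\le4x_Ex_F$.

For the lower bound, fix $E$ and let $\N=\{F\in N(E):F<E\}$. Let $\widetilde\Pp$ be the probability measure with density $p_E/y_E=\prod_{F\in\N}\zeta_F$. Multiplying the transition probabilities shows that, under $\widetilde\Pp$, we have $\xi_F=0$ for all $F\in\N$, while every other $\xi_G$ still equals $1$ with conditional probability $\pi_G$. Under this measure $p_E=y_E/\Pi$, where
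\[
\Pi=\prod_{F\in\N}(1-\pi_F).
\]
Therefore
\[
\Pp(E\in\M_1)=\Ex\big[p_E\mathbf 1_{\{p_E\le Bx_E\}}\big]=y_E\,\widetilde\Pp(p_E\le Bx_E)\ge y_E\,\widetilde\Pp(\Pi\ge2/B).
\]
Since $(1+\eta/2)(1-\eta/4)\ge1$, it is enough to prove that
\begin{equation}\label{eq:goal}
\widetilde\Pp(\Pi<2/B)\le\eta/4.
\end{equation}
From now on we work under $\widetilde\Pp$.

For $F\in\N$, multiply in order the factors $\zeta_G$ with $G\in N(F)\setminus\N$ and $G<F$, and stop as soon as the partial product exceeds $B$. Call the result $\mu_F$. Every factor of $p_F/y_F$ is $0$ or at least $1$. So if a partial product exceeds $B$, then $p_F=0$ or $p_F>Bx_F$, and hence $\pi_F=0$. Thus in all cases
\[
\pi_F\le y_F\mu_F\prod_{G\in N(F)\cap\N,\,G<F}(1-\pi_G)^{-1}.
\]
Let $\A_Q=\N\cap N_Q(E)$. For $F\in\A_Q$, Lemma \ref{lem:local}(3) and \eqref{eq:inflate} now give
\[
\pi_F\prod_{G\in\A_Q,\,G<F}(1-\pi_G)\le e^{2B\delta}y_F\mu_F.
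\]
For $\A\subseteq\N$ write $Z(\A)=\sum_{F\in\A}y_F\mu_F$. When we sum over $F\in\A_Q$, the left side telescopes, and we obtain
\begin{equation}\label{eq:clique}
\prod_{F\in\A_Q}(1-\pi_F)\ge1-u_Q,\qquad\text{where }u_Q=e^{2B\delta}Z(\A_Q).
\end{equation}

Each $Z(\A)$ is the final value of a martingale that starts at $y(\A)$. This martingale moves only at steps $G<E$ with $G\notin\N$, and such an edge $G$ is not adjacent to $E$. Its increment at step $G$ is $\zeta_G-1$ times a quantity that is determined by the past and lies between $0$ and $2Bx(\A\cap N(G))$. By Lemma \ref{lem:local}(2), $x(\A\cap N(G))\le\delta$. Using also Lemma \ref{lem:local}(1), we get
\[
\operatorname{Var}Z(\A)\le8B^3\delta\sum_Gx_G\,x(\A\cap N(G))\le8B^3\delta R\,x(\A).
\]
Apply Chebyshev's inequality to each of the disjoint sets $\A_Q$ and to their union. The weights of all these sets add up to at most $2R$. By \eqref{eq:const}, outside an event of probability at most $1024B^3R^2\delta/\eta^2\le\eta/4$, each of them satisfies $Z(\A)\le y(\A)+\eta/8$.

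Assume that these inequalities hold. As $E$ is light, no set $E\cup Q$ is heavy, so $y(\A_Q)\le(1+\eta/2)(1-\eta)\le1-\eta/2$. It follows that
\[
u_Q\le\Big(1+\frac\eta8\Big)\Big(1-\frac{3\eta}8\Big)\le1-\frac\eta4,\qquad
\sum_Qu_Q\le\Big(1+\frac\eta8\Big)\frac{3R}2\le2R\Big(1-\frac\eta4\Big).
\]
By the concavity of the logarithm, $1-u\ge(\eta/4)^{u/(1-\eta/4)}$ for $0\le u\le1-\eta/4$. The edges of $\N\cap N_0(E)$ contribute a factor of at least $e^{-2B\delta}\ge1/2$ to $\Pi$. Hence \eqref{eq:clique} yields
\[
\Pi\ge\frac12\Big(\frac\eta4\Big)^{2R}\ge\frac12R^{-12R}\ge\frac2B.
\]
This proves \eqref{eq:goal} and the lemma.
\end{proof}

A heavy set may have $a_Y$ arbitrarily close to $1$, so there is almost no room for error. Lemma \ref{lem:local}(5) lets us make the error proportional to $1-a_Y$.

\begin{lemma}\label{lem:round}
We have $\nu(\HH)\ge x(\HH)$.
\end{lemma}
\begin{proof}
For a heavy set $Y$, put $\eta_Y=1-a_Y<\eta$, and let $\mathcal C_Y$ consist of the edges of $\HH[Y]$ that lie in no other heavy set. If an edge of $\HH[Y]$ lies in another heavy set $Y'$, then by \eqref{eq:load} its neighbours outside $\HH[Y]$ have weight at least $a_{Y'}-a_{Y\cap Y'}\ge1/2$. By Lemma \ref{lem:local}(5), all such edges together have weight at most $2R\eta_Y$. Thus
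\[
x(\mathcal C_Y)\ge1-\eta-2R\eta\ge3/4.
\]

Start with the $t$-matching $\M_1$ of Lemma \ref{lem:light}, and go through the heavy sets in a fixed order. At the turn of $Y$, consider the edges of $\mathcal C_Y$ adjacent to no edge chosen so far. If their weight is at least $1/2$, add one of them, chosen at random with probability proportional to $x$. Otherwise we say that $Y$ \emph{fails}. Let $\M$ be the resulting $t$-matching.

The sets $\mathcal C_Y$ are disjoint from each other and from $\mathcal L$. At the turn of $Y$, an edge $F\in\mathcal C_Y$ is chosen with conditional probability at most $2x_F$. So for all distinct edges $F,G$ of $\HH$,
\begin{equation}\label{eq:spread}
\Pp(G\in\M)\le2x_G,\qquad\Pp(F,G\in\M)\le4x_Fx_G.
\end{equation}

Fix a heavy set $Y$. For $G\notin\HH[Y]$ put $b_G=x(N(G)\cap\HH[Y])$. Parts (4) and (5) of Lemma \ref{lem:local} give $b_G\le\delta$ and $\sum_{G\notin\HH[Y]}x_Gb_G\le R\eta_Y$. No edge chosen before the turn of $Y$ lies in $\HH[Y]$. Hence, if $Y$ fails, then
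\[
X:=\sum_{G\in\M\setminus\HH[Y]}b_G>\frac14.
\]
By \eqref{eq:spread}, $\Ex X^2\le2\delta R\eta_Y+4R^2\eta_Y^2$. Since $64R^2\eta\le64/216$, Markov's inequality gives
\[
\Pp(Y\text{ fails})\le(32\delta R+64R^2\eta)\,\eta_Y\le\eta_Y.
\]
So $Y$ contributes an edge to $\M$ with probability at least $a_Y$. Every edge is light or lies in a heavy set, and therefore
\[
\nu(\HH)\ge\Ex|\M|\ge x(\mathcal L)+\sum_{Y\text{ heavy}}a_Y\ge x(\HH).\qedhere
\]
\end{proof}

\medskip
\textbf{Fourthly, we examine a sparse random hypergraph.}
\medskip

We drop the assumption $k\ge R^{50R}$ and put $K=\binom kt$. Note that $K\ge30$.

\begin{lemma}\label{lem:random}
We have $h^*(k,t)\ge\dfrac{K}{50\ln K}$.
\end{lemma}
\begin{proof}
Keep $k$ and $t$ fixed and let $n\to\infty$. Write $v=\binom nk$ and $S=\binom nt$. Form $\HH$ by taking each $k$-subset of $[n]$ independently with probability $\theta=K/\binom{n-t}{d}$. The expected number of edges is $\theta v=S$.

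Call an edge \emph{bad} if one of its $t$-subsets lies in at least $2K$ other edges. By Chernoff's bound, a given edge is bad with probability at most $Ke^{-K/3}<1/100$. So with probability at least $0.9-o(1)$ there are at least $0.9S$ edges, of which at most $0.1S$ are bad. Giving the weight $1/(2K)$ to each edge that is not bad, we then get
\begin{equation}\label{eq:taustar}
\tau^*(\HH)\ge0.4\,S/K.
\end{equation}

Let $\Gamma$ be the graph on $\binom{[n]}k$ that joins two sets if they share at least $t$ points. Put
\[
u=\left\lceil\frac{v}{K^4}\right\rceil,\qquad\beta=\frac{K^2}{2S},\qquad q=\left\lceil\frac{8S\ln K}{K^2}\right\rceil,
\]
so that $u\ge e^{-\beta q}v$. Let $U$ be a set of at least $u$ vertices of $\Gamma$, spanning $e(U)$ edges. Applying the Cauchy--Schwarz inequality to the degrees of the $t$-sets in $U$, we get
\[
\frac{K^2|U|^2}{S}\le\sum_{F,F'\in U}\binom{|F\cap F'|}{t}\le2e(U)+O(n^{d-1})|U|.
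\]
The last term accounts for the pairs with $|F\cap F'|>t$. Since $K^2|U|/S=\Omega(n^d)$, it follows that $e(U)\ge\beta\binom{|U|}2$ for large $n$. By Theorem \ref{thm:kw}, the expected number of $t$-matchings of size $2q$ in $\HH$ is at most
\[
\binom vq\binom uq\theta^{2q}\le\left(\frac{2e^2S^2}{K^4q^2}\right)^q\le\left(\frac{2e^2}{64\ln^2K}\right)^q=o(1).
\]
Hence some $\HH$ satisfies both \eqref{eq:taustar} and $\nu(\HH)<2q\le17S\ln K/K^2$. For this hypergraph, $\tau^*/\nu\ge K/(50\ln K)$.
\end{proof}

It remains to put the four steps together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1). The lower bounds are \eqref{eq:lower}. Let $\F$ be a $t$-intersecting $k$-graph. If its edges lie in one set of size $k+d$, then it is contained in the complete $k$-graph on that set, so $\tau(\F)\le C(k+d,2d,d)$ and $\tau^*(\F)\le W$. In every other case both inequalities are strict, by Corollary \ref{cor:g}.

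(2). Let $\HH$ be a $k$-graph with an optimal fractional $t$-matching $w$. Deleting the edges of weight zero preserves $\tau^*$ and does not increase $\nu$. Lemma \ref{lem:round} therefore gives
\[
\nu(\HH)\ge\frac1W\sum_{F\in\HH}w(F)=\frac{\tau^*(\HH)}{W}.
\]
Thus $h^*(k,k-d)\le W$, and \eqref{eq:lower} gives the required equalities.

(3). Since $k\ge40d^2$,
\[
\binom{k+d}{d}\le\left(1+\frac{d}{k-d+1}\right)^d\binom kd<2K.
\]
By (1), we have $g^*(k,k-d)=W<2K/R$. On the other hand, $\ln K\le d\ln k\le R/100$, so Lemma \ref{lem:random} gives $h^*(k,k-d)\ge2K/R$.
\end{proof}

\end{document}
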